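\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,xspace}

\newcommand{\ZFCm}{\ensuremath{\mathsf{ZFC}^-}\xspace}
\newcommand{\MM}{\ensuremath{\mathsf{MM}}\xspace}
\newcommand{\CH}{\ensuremath{\mathsf{CH}}\xspace}
\newcommand{\SRP}{\ensuremath{\mathsf{SRP}}\xspace}
\newcommand{\SRPFA}{\ensuremath{\mathsf{SRP}^{\mathsf{FA}}}\xspace}
\newcommand{\infSC}{\ensuremath{\infty\text{-}\mathsf{SC}}\xspace}
\newcommand{\SSP}{\ensuremath{\mathsf{SSP}}\xspace}
\newcommand{\FA}{\mathsf{FA}_{\omega_1}}
\newcommand{\OSR}{\ensuremath{\mathsf{OSR}_{\omega_2}}\xspace}
\newcommand{\uDSR}{\ensuremath{\mathsf{uDSR}(1,S^{\omega_2}_\omega)}\xspace}
\newcommand{\NS}{\ensuremath{\mathsf{NS}_{\omega_1}}\xspace}
\newcommand{\V}{\mathrm{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Add}{\mathrm{Add}}
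\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\st}{\;|\;}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\seq}[2]{\langle #1\st #2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcounter{claimnumber}[thm]
\newenvironment{NumberedClaim}
{\refstepcounter{claimnumber}\par\medskip\noindent(\theclaimnumber)\ \itshape\ignorespaces}
{\par\medskip}

\begin{document}
\title{$\mathsf{SRP}$, guessing models, and closed forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E35, 03E50, 03E57}
\keywords{Strong reflection principle, forcing axioms, guessing models, subcomplete forcing, diagonal reflection}

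\begin{abstract}
We measure how far the strong reflection principle \SRP is from being a forcing axiom. Starting from Martin's Maximum, we force a model of \SRP containing a spread out set that reflects only to guessing models. There, the forcing axiom version of \SRP fails, even for $\infty$-subcomplete posets. Moreover, \SRP is destroyed by adding one Cohen subset of $\omega_2$, and indeed by every atomless $\omega_2$-closed forcing up to a prescribed size. Under \CH, on the other hand, the subcomplete fragment of \SRP is equivalent to its forcing axiom version. We also show that saturation of the nonstationary ideal, rather than $\omega_1$-density, suffices to separate \SRP from unbounded diagonal reflection at $\omega_2$. These results settle two problems left open by Fuchs and Sakai.
\end{abstract}

\maketitle

\section{Introduction}

Todor\v{c}evi\'{c}'s strong reflection principle \SRP says that every projective stationary set $X$ contains a continuous $\in$-chain of length $\omega_1$. It is derived from Martin's Maximum \MM by applying that axiom to the poset $\P_X$ of countable initial segments of such chains. One may therefore wonder whether \SRP is a forcing axiom in disguise, and whether it is as robust as \MM, which by Larson \cite{Larson} survives all $\omega_2$-directed closed forcing.

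Both issues arise in the recent work of Fuchs \& Sakai \cite{FS}. They consider the forcing axiom \SRPFA for the stationary set preserving posets $\P_X$, as well as its subcomplete fragment, and they leave open whether these principles are stronger than \SRP and $\infSC$-\SRP. Also, \cite{FS} and Fuchs \& Lambie-Hanson \cite{FLH} use versions of \SRP that are assumed to be indestructible under $\omega_2$-directed closed forcing.

Our main result, Theorem \ref{thm:main}, produces a model of \SRP with a spread out set $X$ such that every set to which $X$ reflects is a guessing model. A filter that is sufficiently generic for $\P_X$ never yields a guessing model. So \SRP does not imply even the subcomplete fragment of \SRPFA (Corollary \ref{cor:FA}). Neither can a guessing model carry the trace of a generic filter for a closed forcing. As a result, in our model, every atomless $\omega_2$-closed forcing up to a size fixed in advance adds a projective stationary set that reflects nowhere (Corollary \ref{cor:destroy}). In particular, \SRP can be destroyed by $\Add(\omega_2,1)$. The failure of \CH is essential here: Theorem \ref{thm:CH} shows that under \CH, the subcomplete fragment of \SRP and its forcing axiom version coincide.

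We then turn to diagonal reflection. Larson \cite{Larson} showed that \SRP does not imply \OSR. The failure of the much weaker principle \uDSR was obtained together with \SRP in \cite{FLH} and \cite[Theorem 4.18]{FS}, but only using an $\omega_1$-dense nonstationary ideal, in a model due to Lietz \cite{Lietz} which is built from an inaccessible limit of supercompact cardinals. Question 4.19 of \cite{FS} asks whether \SRP implies \uDSR if \NS is not $\omega_1$-dense. Theorem \ref{thm:uDSR} gives a negative answer. Any model of \MM will do as a ground model, so one supercompact cardinal suffices. Together with Observation \ref{obs:enhanced} and \cite[Theorem 4.11]{FS}, our results show that none of the implications
\[\MM\implies\text{enhanced }\SRPFA\implies\SRPFA\implies\SRP\]
can be reversed.

The closest earlier work is that of Krueger \cite{Krueger1,Krueger2} and Cox \cite{Cox}, who separated variants of internal approachability and the associated reflection principles. In particular, Cox showed that diagonal reflection to internally club guessing sets does not imply reflection to internally approachable sets. As in \cite{Cox}, we add a generic counterexample and obtain master conditions from guessing models. We produce these models by the method of Viale \& Weiss \cite{VW}, which rests on the approximation property and on Baumgartner's technique of specializing trees \cite{Baumgartner}. What we add is the preservation of \SRP, a spread out counterexample, and the exclusion of \emph{all} non-guessing models, which is what leads to destructibility. That last phenomenon is analogous to Hamkins' superdestructibility of large cardinals \cite{Hamkins}.

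We should also say what is not achieved. The deepest problem mentioned in \cite{FS} is whether the $\infty$-subcomplete forcing axiom is consistent with $2^\omega>\omega_2$. We do not solve it, nor the related Question 3.9 of \cite{FS}.

\section{Reflection principles}

We collect the definitions and the known facts that will be used.

\subsection{Diagonal reflection of stationary sets of ordinals}

Let $S^{\omega_2}_\omega$ be the set of ordinals below $\omega_2$ of cofinality $\omega$. A set $S\sub\omega_2$ \emph{reflects at} $\rho$ if $\cf(\rho)=\omega_1$ and $S\cap\rho$ is stationary in $\rho$.

\begin{defn}[\cite{Larson}, \cite{FLH}]
The principle \OSR says that for every sequence $\seq{S_\alpha}{\alpha<\omega_2}$ of stationary subsets of $S^{\omega_2}_\omega$, there is a $\rho<\omega_2$ of cofinality $\omega_1$ at which $S_\alpha$ reflects for all $\alpha<\rho$. The principle \uDSR asks this only for unboundedly many $\alpha<\rho$.
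\end{defn}

\subsection{Fragments of the strong reflection principle}

Throughout, $\theta$ and $\chi$ are regular cardinals greater than $\omega_1$. A \emph{chain through $X$} is a $\sub$-increasing, continuous sequence $\seq{x_\alpha}{\alpha<\omega_1}$ of members of $X$ with $x_\alpha\in x_{\alpha+1}$. For stationary $X\sub[H_\theta]^\omega$, the poset $\P_X$ consists of the sequences of this kind whose length is a countable successor ordinal, ordered by end-extension.

If $\omega_1\sub A$, $X\sub[A]^\omega$ and $T\sub\omega_1$, we let $X_T=\{x\in X\st x\cap\omega_1\in T\}$. The set $X$ is \emph{projective stationary} if $X_T$ is stationary for every stationary $T$. It \emph{reflects to} $M$ if $\omega_1\sub M\sub A$, $|M|=\omega_1$, and $X\cap[M]^\omega$ is stationary in $[M]^\omega$. Let \SSP be the class of posets that preserve stationary subsets of $\omega_1$.

\begin{fact}[\cite{FJ}, {\cite[Fact 2.9]{Fuchs}}]
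\label{fact:PX}
Let $X\sub[H_\theta]^\omega$ be stationary.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $\zeta<\omega_1$ and $a\in H_\theta$, densely many conditions in $\P_X$ have length greater than $\zeta$ and have $a$ as an element of some entry.
\item Let $\chi$ be large and $N\prec H_\chi$ countable, with $X\in N$ and $N\cap H_\theta\in X$. If $\seq{p_n}{n<\omega}$ is a decreasing sequence in $N\cap\P_X$ meeting all dense open sets in $N$, then appending $N\cap H_\theta$ to $\bigcup_np_n$ gives a condition. Hence $\P_X$ adds no countable sequences of ground model sets.
\item If $X_T$ is stationary, then $\P_X$ preserves the stationarity of $T$. Moreover, $\P_X\in\SSP$ iff $X$ is projective stationary.
\end{enumerate}
\end{fact}

We write \infSC for the class of $\infty$-subcomplete posets, which is contained in \SSP. We will only need to know which posets $\P_X$ belong to it. Recall that a transitive model $\bar\calN$ of \ZFCm is \emph{full} if for some $\gamma>0$, $L_\gamma(\bar\calN)\models\ZFCm$ and every function in $L_\gamma(\bar\calN)$ from an element of $\bar\calN$ into $\bar\calN$ has its range in $\bar\calN$.

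\begin{defn}[Fuchs \cite{Fuchs}]
\label{def:spread}
A set $X\sub[H_\lambda]^\omega$ with $\bigcup X=H_\lambda$ is \emph{spread out} if the following holds for all sufficiently large $\vartheta$. Let $\calN=\langle L_\tau[B],\in,B\cap L_\tau[B]\rangle$ be a model of \ZFCm with $\tau>\vartheta$ and $H_\vartheta\sub\calN$. Let $\sigma:\bar\calN\prec\calN$, where $\bar\calN$ is countable, transitive and full and $X,\vartheta\in\ran(\sigma)$, and let $\bar a\in\bar\calN$. Then there is a $\sigma':\bar\calN\prec\calN$ with $\sigma'(\bar a)=\sigma(\bar a)$ and $\ran(\sigma')\cap H_\lambda\in X$.
\end{defn}

\begin{fact}[Fuchs {\cite[Theorem 2.24, Obs.~2.27, Lemma 3.5]{Fuchs}}]
\label{fact:spread}
Let $\lambda>\omega_1$ be regular.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item A stationary $X\sub[H_\lambda]^\omega$ is spread out iff $\P_X\in\infSC$.
\item In verifying Definition \ref{def:spread}, one may assume that a fixed parameter lies in $\ran(\sigma)$.
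\item Suppose $\lambda>2^\omega$, $\vartheta$ is sufficiently large, $\calN$, $\sigma$, $\bar a$ are as above, and $\sigma(\bar\lambda)=\lambda$. Then for every $\beta<\lambda$, there is a $\sigma':\bar\calN\prec\calN$ which agrees with $\sigma$ on $\bar a$ and $\bar\lambda$ and satisfies $\sup\sigma'[\bar\lambda]>\beta$.
\end{enumerate}
\end{fact}

If $X\sub[A]^\omega$, $A\in H_\chi$ and $a\in H_\chi$, we call
\[\{N\in[H_\chi]^\omega\st N\prec H_\chi,\ A,a\in N,\ N\cap A\in X\}\]
a \emph{lifting} of $X$. Liftings of projective stationary sets are projective stationary, and liftings of spread out sets are spread out \cite[Obs.~2.29, 2.30]{Fuchs}. Intersecting the entries of a chain through a lifting with $A$ gives an increasing continuous sequence in $X$, and this sequence is a chain if $X\sub A$.

\begin{defn}[\cite{FJ}, \cite{Fuchs}, \cite{FS}]
Let $\Gamma$ be \SSP or \infSC. The principle $\Gamma$-\SRP says that for every $\theta$, every stationary $X\sub[H_\theta]^\omega$ with $\P_X\in\Gamma$ has a chain through it. The principle $\Gamma$-\SRPFA says that $\FA(\{\P_X\})$ holds for each such $X$, that is, any $\omega_1$ dense subsets of $\P_X$ are met by a filter. When $\Gamma=\SSP$, we omit it.

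\emph{Enhanced} \SRPFA is the forcing axiom for the posets in \SSP of the form $\Q*\P_{\dot X}$, where $\Q$ is trivial or is $\Add(\omega_1,\kappa)$ for some $\kappa$, and $\dot X$ names a stationary subset of some $[H_\theta]^\omega$ of the extension.
\end{defn}

The principle \SRP implies that $2^\omega=\omega_2$ and that \NS is $\omega_2$-saturated; see \cite[\S2.2]{FS}. We will apply forcing axioms in the following form.

\begin{fact}[see {\cite[proof of Theorem 2.53]{Woodin}}]
\label{fact:generic}
Suppose $\FA(\{\R\})$ holds, $\chi$ is sufficiently large and $a\in H_\chi$. Then there are a transitive $\bar M$ of size $\omega_1$, an elementary $\pi:\bar M\to H_\chi$ with $\omega_1\cup\{\R,a\}\sub\ran(\pi)$, and a filter which is $\pi^{-1}(\R)$-generic over $\bar M$.
\end{fact}

In this situation, bars will denote preimages under $\pi$.

\subsection{Approachable sets and guessing models}

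\begin{defn}
An increasing continuous sequence $\vec x=\seq{x_\alpha}{\alpha<\omega_1}$ of countable sets is \emph{approachable} if $\vec x\rest(\alpha+1)\in\bigcup_{\beta<\omega_1}x_\beta$ for all $\alpha<\omega_1$. The union of such a sequence is called \emph{internally approachable}.

Following \cite{VW}, let $M\prec H_\lambda$ with $\omega_1\sub M$ and $|M|=\omega_1$. A subset $d$ of an element of $M$ is \emph{$M$-approximated} if $d\cap z\in M$ for all countable $z\in M$. The model $M$ is \emph{guessing} if for every $M$-approximated $d$, there is an $e\in M$ with $e\cap M=d\cap M$.
\end{defn}

The two notions exclude one another, as is well known.

\begin{obs}
\label{obs:notguessing}
If $\lambda>\omega_2$ and $M\prec H_\lambda$ is internally approachable with $\omega_1\sub M$, then $M$ is not guessing.
\end{obs}

\begin{proof}
Let $\vec x$ be approachable with union $M$, and let $f(\alpha)=\sup(x_\alpha\cap\omega_2)$. All proper initial segments of $f$ are in $M$, so $f\sub\omega_1\times\omega_2$ is $M$-approximated and $f\sub M$. Suppose $e\in M$ and $e\cap M=f$. By elementarity, $e$ is a function with domain $\omega_1$, so $e=f$. But then $\sup(M\cap\omega_2)+1\in M\cap\omega_2$, which is absurd.
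\end{proof}

\section{Positive results}

We begin by expressing the forcing axiom versions of \SRP as reflection principles.

\begin{lem}
\label{lem:approachable}
Let $\Gamma$ be \SSP or \infSC.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $X\sub[H_\theta]^\omega$ is stationary and $\FA(\{\P_X\})$ holds, then there is an approachable chain through $X$.
\item $\Gamma$-\SRPFA holds iff every stationary $X\sub[H_\theta]^\omega$ with $\P_X\in\Gamma$, for any $\theta$, has an approachable chain through it.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), note that $\P_X\sub H_\theta$. So by Fact \ref{fact:PX}(a), for each $\alpha<\omega_1$ there are densely many $p$ of length greater than $\alpha$ such that $p\rest(\alpha+1)$ is an element of an entry of $p$. The union of a filter meeting these sets is an approachable chain.

This also proves one direction of (b). For the other, let $\P_X\in\Gamma$ and let $\vec D=\seq{D_i}{i<\omega_1}$ list dense open subsets of $\P_X$. Fix a well-ordering $\lhd$ of $\P_X$. Let $\vec N=\seq{N_\alpha}{\alpha<\omega_1}$ be an approachable chain through a lifting of $X$ to a large $H_\chi$, with $X,\vec D,\lhd\in N_0$. Its union $M$ is elementary in $H_\chi$ and contains $\omega_1$.

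We define an increasing continuous sequence of ordinals $\alpha_i<\omega_1$ and a decreasing sequence of conditions $p_i\in M$ such that the last entry of $p_i$ is $N_{\alpha_i}\cap H_\theta$. Let $\alpha_0=0$ and $p_0=\langle N_0\cap H_\theta\rangle$. Given $p_i$, let $\alpha_{i+1}$ be the least $\alpha>\alpha_i$ with $i,p_i\in N_\alpha$. Let $p_{i+1}$ be the $\lhd$-least extension of $p_i$ in $D_i$ whose last entry is $N_{\alpha_{i+1}}\cap H_\theta$. There is such an extension by Fact \ref{fact:PX}(b). At a limit $i$, the union of the entries of the earlier conditions is $N_{\alpha_i}\cap H_\theta\in X$, and we obtain $p_i$ by appending this set to $\bigcup_{j<i}p_j$.

The recursion up to $i$ is definable in $H_\chi$ from $\vec N\rest(\alpha_i+1)$, $i$, and parameters in $N_0$. Hence $p_i\in M$, and the construction never stops. The $p_i$ generate the desired filter.
\end{proof}

\subsection{When \CH holds}

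\begin{thm}
\label{thm:CH}
Under \CH, the principles $\infSC$-\SRP and $\infSC$-\SRPFA are equivalent.
\end{thm}

\begin{proof}
By Lemma \ref{lem:approachable}, only one direction needs an argument. Assume $\infSC$-\SRP, and let $X\sub[H_\theta]^\omega$ be spread out. Take a chain $\vec N$ through a lifting of $X$ to a large $H_\chi$, and let $M$ be its union. As $\omega_1\sub M\prec H_\chi$, \CH implies that $M$ contains all reals. Every countable subset of $M$ is included in some $N_\alpha\in M$, and $M$ contains an enumeration of $N_\alpha$ in type $\omega$. Thus $M$ contains all of its countable subsets. It follows that $\seq{N_\alpha\cap H_\theta}{\alpha<\omega_1}$ is an approachable chain through $X$. Now apply Lemma \ref{lem:approachable}.
\end{proof}

\subsection{Using the enhanced principle}

By \cite[Theorem 4.11]{FS}, enhanced \SRPFA does not imply diagonal reflection at regular cardinals above $\omega_2$. At $\omega_2$ it does, because Larson's derivation of \OSR from \MM can be carried out with a poset of the permitted form.

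\begin{obs}
\label{obs:enhanced}
Enhanced \SRPFA implies \OSR.
\end{obs}

\begin{proof}
Let $\seq{S_\alpha}{\alpha<\omega_2}$ be given, and write $\nu=\omega_2^\V$. Fix a partition $\seq{T_i}{i<\omega_1}$ of $\omega_1\setminus\{0\}$ into stationary sets with $\min T_i>i$. Since $2^\omega=\omega_2$, the forcing $\Add(\omega_1,1)$ adds a surjection $\dot b:\omega_1\to\nu$. Let $\theta$ be large. Let $\dot X$ name the set of countable $x\prec H_\theta$ in the extension such that $\sup(x\cap\nu)\in S_{\dot b(i)}$, where $i$ is such that $x\cap\omega_1\in T_i$.

We check that $\dot X_T$ is forced to be stationary for every stationary $T\in\V$. Let a condition $q$ and a name $\dot C$ for a club be given. By Fodor's lemma, some $T\cap T_i$ is stationary, and we may assume that $q$ forces $\dot b(i)=\alpha$. The set $\{x\st\sup(x\cap\nu)\in S_\alpha\}$ is projective stationary \cite{FJ}. So there is a countable $N\prec H_\chi$ containing all of these objects, with $N\cap\omega_1\in T\cap T_i$ and $\sup(N\cap\nu)\in S_\alpha$. A lower bound of an $N$-generic sequence below $q$ forces that $N[\dot G]\cap H_\theta\in\dot C\cap\dot X_T$.

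By Fact \ref{fact:PX}(c), $\Add(\omega_1,1)*\P_{\dot X}\in\SSP$. Apply Fact \ref{fact:generic} to this poset, with $\vec S,\vec T,\dot b\in\ran(\pi)$, and let $\rho=\bar\nu$, the critical point of $\pi$. The generic filter yields a surjection $b:\omega_1\to\rho$ and a chain $\seq{x_\xi}{\xi<\omega_1}$. The ordinals $\rho_\xi=\sup(x_\xi\cap\rho)$ form a club in $\rho$. For club many $\xi$, we have $x_\xi\cap\omega_1=\xi$, and for these, $\xi\in T_i$ implies $\rho_\xi\in S_{b(i)}$. So every $S_\alpha$ with $\alpha<\rho$ reflects at $\rho$.
\end{proof}

\section{Separation results}

\subsection{Reflecting only to guessing models: separating \SRP from \SRPFA}

The plan is to force a spread out set that reflects to no non-guessing model. To preserve \SRP, we must then be able to obtain every chain that \SRP asks for from a guessing model. So we first need a way of adding a chain that has the $\omega_1$-approximation property. Prefixing a Cohen real achieves this, as it does for countably closed forcing \cite{Krueger1,VW}. The fact about perfect sets in the next proof is an easy case of results of Groszek \& Slaman \cite{GS}.

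\begin{lem}
\label{lem:approx}
Let $Y\sub[H_\theta]^\omega$ be projective stationary, and let $c$ be a Cohen real over $\V$. In $\V[c]$, let $Y^*$ be a lifting of $Y\sub[H_\theta^\V]^\omega$ to some larger $H_{\theta^*}$. Then $Y^*$ is projective stationary in $\V[c]$. If $K$ is $\P_{Y^*}$-generic over $\V[c]$, and $d\in\V[c][K]$ is a subset of $H_\theta^\V$ with $d\cap z\in\V$ for all countable $z\in\V$, then $d\in\V$.
\end{lem}

\begin{proof}
Cohen forcing is countable. So every stationary subset of $\omega_1$ in $\V[c]$ has a stationary subset $T\in\V$, and $Y_T$ remains stationary. This proves the first assertion.

\begin{NumberedClaim}
\label{NC:perfect}
In $\V[c]$, every nonempty perfect subset of $2^\omega$ has a member outside of $\V$.
\end{NumberedClaim}

Suppose $U=\dot U^c$ is a perfect tree all of whose branches are in $\V$. For a Cohen condition $r$, let $U_r=\{t\st r\Vdash t\in\dot U\}\in\V$. Then $U_r\sub U$ for $r\in c$, and every branch of $U$ is a branch of some such $U_r$. By the Baire category theorem, there are $r\in c$ and $t\in U$ such that every node of $U$ comparable with $t$ lies in $U_r$. The nodes of $U$ comparable with $t$ therefore form a perfect tree in $\V$. The branch that follows $c$ at the splitting nodes of this tree is not in $\V$. This contradiction proves (\ref{NC:perfect}).

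\begin{NumberedClaim}
\label{NC:inVc}
$d\in\V[c]$.
\end{NumberedClaim}

Work in $\V[c]$, and suppose $p$ forces that $\dot d$ satisfies the hypothesis but is not in $\V[c]$. Then every $q\le p$ leaves ``$a\in\dot d$'' undecided for some $a\in H_\theta^\V$. Choose a countable $N\prec H_\chi$ containing the relevant objects, with $N\cap H_{\theta^*}\in Y^*$. Then $z=N\cap H_\theta^\V$ belongs to $Y$, so it is a countable set in $\V$.

Let $\seq{D_n}{n<\omega}$ list the dense open subsets of $\P_{Y^*}$ in $N$. Choose conditions $p_u\in N\cap D_{|u|}$ below $p$, for $u\in 2^{<\omega}$, such that the two conditions $p_{u^\frown0}$ and $p_{u^\frown1}$ extend $p_u$ and decide ``$a\in\dot d$'' in opposite ways for some $a\in z$. By Fact \ref{fact:PX}(b), for each $b\in2^\omega$ the conditions $p_{b\rest n}$ have a lower bound. This lower bound decides $\dot d\cap z$ to be some set $d_b$, and $d_b\in\V$ by the choice of $p$. The map $b\mapsto d_b$ is continuous and injective. So its range is a perfect subset of $\mathcal P(z)$ contained in $\V$, contradicting (\ref{NC:perfect}). This proves (\ref{NC:inVc}).

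Finally, let $\dot d$ be a Cohen name for $d$, and suppose $r\in c$ forces $\dot d\notin\V$. In $\V$, choose for each $r'\le r$ an $a_{r'}$ such that $r'$ does not decide ``$a_{r'}\in\dot d$.'' The set $z$ of all $a_{r'}$ is countable, and no $r'\le r$ decides $\dot d\cap z$. Hence $d\cap z\notin\V$, a contradiction.
\end{proof}

\begin{thm}
\label{thm:main}
Assume \MM. Let $\mu\ge\omega_2$ be a cardinal with $2^\mu=\mu^+$, and let $\lambda=\mu^+$. There is a countably closed forcing of size $\lambda$ that adds no sequences of ordinals of length less than $\lambda$ and forces the following.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \SRP holds.
\item There is a spread out set $X\sub[H_\lambda]^\omega$ such that every set to which $X$ reflects is a guessing elementary submodel of $H_\lambda$.
\end{enumerate}
\end{thm}

\noindent\emph{Note:} Since \MM implies the singular cardinal hypothesis \cite{FMS}, $\mu$ can be any singular strong limit cardinal. One can also have $\mu=\omega_2$, by first forcing with $\Add(\omega_3,1)$, which preserves \MM by \cite[Theorem 4.3]{Larson}.

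\begin{proof}
Write $H=H_\lambda$, so $|H|=\lambda$. We first fix a J\'onsson algebra, constructed as by Erd\H{o}s, Hajnal \& Rado \cite{EHR}. Enumerate $H$ as $\seq{h_\eta}{\eta<\lambda}$ and $[\lambda]^\mu$ as $\seq{B_\xi}{\xi<\lambda}$. For each $\alpha<\lambda$, choose pairwise distinct ordinals $\nu_{\xi,\eta}\in B_\xi$ for $\xi,\eta<\alpha$, which is possible as $|\alpha|\le\mu$, and put $J(\nu_{\xi,\eta},\alpha)=h_\eta$. Extend this to a function $J:\lambda\times\lambda\to H$. Then:

\begin{NumberedClaim}
\label{NC:Jonsson}
In any extension of $\V$ in which $\lambda$ is regular and has no new bounded subsets, if $Z\sub H$ is closed under $J$ and $Z\cap\lambda$ is unbounded in $\lambda$, then $Z=H$.
\end{NumberedClaim}

Indeed, the first $\mu$ ordinals in $Z$ form some $B_\xi$, and $h_\eta\in J[B_\xi\times\{\alpha\}]$ for every $\alpha\in Z\cap\lambda$ above $\xi$ and $\eta$.

For a set $x$, let $s(x)=\sup(x\cap\lambda)$. Call $X\sub[H]^\omega$ \emph{thin} if its members are elementary submodels of $\langle H,\in,J\rangle$ and $s$ is injective on $X$.

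\begin{NumberedClaim}
\label{NC:thin}
Suppose a thin set $X$ reflects to $M$, and let $\gamma=s(M)$. Then $M\prec\langle H,\in,J\rangle$ and $\cf(\gamma)=\omega_1$. For every club $C\sub\gamma$, the set $\{x\in X\st s(x)\in C\}$ also reflects to $M$.
\end{NumberedClaim}

The first assertion holds because $M$ is a directed union of members of $X$. If $\gamma$ had cofinality $\omega$, then club many $x\in[M]^\omega$ would satisfy $s(x)=\gamma$, but at most one such $x$ is in $X$. So $\cf(\gamma)=\omega_1$, and then $s(x)\in C$ for club many $x\in[M]^\omega$. This proves (\ref{NC:thin}).

Let $\P$ consist of the pairs $p=\langle\beta_p,X^p\rangle$ such that $\beta_p<\lambda$, $X^p$ is thin, $s(x)\le\beta_p$ for all $x\in X^p$, and every set to which $X^p$ reflects is guessing. Let $q\le p$ if $\beta_q\ge\beta_p$ and $X^p=\{x\in X^q\st s(x)\le\beta_p\}$. Then $\P\sub H$. The ordinal $\beta_p$ can always be increased without changing $X^p$. By (\ref{NC:thin}), whether a thin set reflects to $M$ depends only on its members $x$ with $s(x)<s(M)$.

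\begin{NumberedClaim}
\label{NC:closure}
$\P$ is countably closed and adds no sequences of ordinals of length less than $\lambda$.
\end{NumberedClaim}

Let $\seq{p_i}{i<\eta}$ be decreasing, where $\eta<\lambda$ is a limit ordinal and the $\beta_{p_i}$ are strictly increasing. Let $\beta=\sup_i\beta_{p_i}$ and $X=\bigcup_iX^{p_i}$. If $X$ reflects to $M$, then either some $X^{p_i}$ does, or $s(M)=\beta$. So if $\cf(\eta)\ne\omega_1$, then $\langle\beta,X\rangle$ is a condition, by (\ref{NC:thin}). If $\cf(\eta)=\omega$, we may in addition put into $X$ any one countable $x\prec\langle H,\in,J\rangle$ with $s(x)=\beta$.

Now consider the usual game of length less than $\lambda$ on $\P$, with player II moving at even and limit stages. Let her increase $\beta$ at successor stages and play the pair $\langle\beta,X\rangle$ just described at limit stages. If $\cf(\eta)=\omega_1$, then her earlier limit moves provide a club in $\beta$ that is disjoint from $s[X]$. So again $\langle\beta,X\rangle$ is a condition, by (\ref{NC:thin}). Thus II wins, and (\ref{NC:closure}) follows.

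In particular, $\P$ preserves $H$ and all cofinalities. Let $\dot X$ name the union of the $X^p$ for $p$ in the generic filter. If $\dot X$ reflects to $M$, then $M\in\V$ and some $X^p$ reflects to $M$. So $M$ is guessing, in $\V$ and hence in the extension. The next claim therefore completes the proof of (ii).

\begin{NumberedClaim}
\label{NC:spread}
$\P$ forces that $\dot X$ is spread out.
\end{NumberedClaim}

Suppose $p_0$ forces that $\dot\calN$, $\dot\sigma:\bar\calN\prec\dot\calN$ and $\bar a$ are as in Definition \ref{def:spread}, for a large $\vartheta$. By (\ref{NC:closure}), we may take $\bar\calN$ and $\bar a$ to be in $\V$. By Fact \ref{fact:spread}(b), we may assume that $p_0$ forces $\dot\sigma(\langle\bar\lambda,\bar H,\bar J\rangle)=\langle\lambda,H,J\rangle$. Enumerate $\bar\calN$ as $\seq{c_i}{i<\omega}$, with $c_0=\langle\bar a,\bar\lambda,\bar H,\bar J\rangle$.

Put $\dot\sigma_0=\dot\sigma$ and $k_0=0$. Recursively choose $p_{n+1}\le p_n$, $k_{n+1}>k_n$ and a name $\dot\sigma_{n+1}$ such that:
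\begin{enumerate}[label=(\alph*)]
\item $p_{n+1}$ forces that $\dot\sigma_{n+1}:\bar\calN\prec\dot\calN$ agrees with $\dot\sigma_n$ on $c_0,\ldots,c_{k_n}$;
\item $p_{n+1}$ decides $\dot\sigma_{n+1}(c_i)$ for all $i\le k_{n+1}$ with $c_i\in\bar H$;
\item one of the decided values is an ordinal above $\beta_{p_n}$, and $\beta_{p_{n+1}}$ is above all ordinals among the decided values.
\end{enumerate}
This is possible by Fact \ref{fact:spread}(c), applied in the extension, where $\lambda>\omega_2=2^\omega$.

Let $x$ be the set of all values decided in (b), and let $\beta=\sup_n\beta_{p_n}$. By (c), $s(x)=\beta$. Any lower bound of the $p_n$ forces that the $\dot\sigma_n$ converge pointwise to an elementary embedding $\sigma':\bar\calN\to\dot\calN$ with $\sigma'(c_0)=\dot\sigma(c_0)$ and $\ran(\sigma')\cap H=x$. In particular, $x\prec\langle H,\in,J\rangle$. So $\langle\beta,\{x\}\cup\bigcup_nX^{p_n}\rangle$ is such a lower bound, and it forces $x\in\dot X$. Since $\dot\sigma(\bar a)$ can be any element of $H$, this argument also shows that $\bigcup\dot X=H$. This proves (\ref{NC:spread}).

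\medskip
We turn to (i). Suppose $p_0$ forces that $\dot Y\sub[H_\theta]^\omega$ is projective stationary and has no chain through it. Passing to a lifting, we may assume that $\theta>2^\lambda$ and that the members of $\dot Y$ are elementary submodels of $H_\theta$ which have $H$ as an element.

Let $W$ be a $\P$-generic extension below $p_0$, and force over $W$ with the two-step iteration of Lemma \ref{lem:approx}. This preserves stationary subsets of $\omega_1$. Intersecting the entries of the generic chain with $H_\theta^W$, we obtain a chain $\seq{N_\alpha}{\alpha<\omega_1}$ through $Y$ whose union is $H_\theta^W$. Each $N_\alpha$ is a countable set in $W$. Let $T$ consist of the pairs $\langle\alpha,t\rangle$ such that
\[t\in W,\qquad t\sub N_\alpha\cap H,\qquad t\ne e\cap N_\alpha\ \text{ for all } e\in N_\alpha\cap\mathcal P(H).\]
Order $T$ by setting $\langle\alpha,t\rangle<\langle\beta,u\rangle$ if $\alpha<\beta$ and $t=u\cap N_\alpha$. This makes $T$ a tree.

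The tree $T$ has no uncountable linearly ordered subset. Otherwise, let $d$ be the union of the second coordinates of such a subset. Then $d\cap N_\alpha\in W$ for all $\alpha$, so $d\cap z\in W$ for all countable $z\in W$. By Lemma \ref{lem:approx}, $d\in W$. But then $d\in N_\alpha$ for all large $\alpha$, and for these, $\langle\alpha,d\cap N_\alpha\rangle\notin T$, a contradiction.

Hence, by \cite{BMR}, the forcing with finite conditions that adds a function $f:T\to\omega$ taking different values on comparable nodes is c.c.c. Let $\R$ be the iteration consisting of $\P$ below $p_0$, the two steps of Lemma \ref{lem:approx}, and this last forcing. Then $\R\in\SSP$.

Apply Fact \ref{fact:generic} to $\R$, obtaining $\pi:\bar M\to H_\chi$ whose range $M$ contains $J$, $\P$, $p_0$, $\dot Y$ and the names for the objects just described. Let $\bar G$ be the $\bar\P$-generic part of the filter. The entire filter yields $\seq{\bar N_\alpha}{\alpha<\omega_1}$, $\bar T$ and $\bar f$, and all of these lie in $\V$. By (\ref{NC:closure}) in $\bar M$, each $\bar N_\alpha\cap\bar H$ is an element of $\bar H$ that is countable in $\bar M$. So $\pi$ maps it to its pointwise image.

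\begin{NumberedClaim}
\label{NC:guess}
If $d\sub\bar H$ is in $\V$ and $d\cap\bar N_\alpha\in\bar M$ for all $\alpha<\omega_1$, then $d\in\bar M[\bar G]$.
\end{NumberedClaim}

Those pairs $\langle\alpha,d\cap\bar N_\alpha\rangle$ that belong to $\bar T$ are pairwise comparable. So $\bar f$ is injective on them, and there are only countably many. Thus for all large $\alpha$, there is an $e_\alpha\in\bar N_\alpha$ with $e_\alpha\sub\bar H$ and $e_\alpha\cap\bar N_\alpha=d\cap\bar N_\alpha$. By continuity and Fodor's lemma, a single $e\in\bar M[\bar G]$ serves as $e_\alpha$ for uncountably many $\alpha$. Then $d=e$, which proves (\ref{NC:guess}).

\begin{NumberedClaim}
\label{NC:Mguessing}
$M\cap H$ is guessing.
\end{NumberedClaim}

Let $d\sub a\in M\cap H$ be $(M\cap H)$-approximated, and let $d'=\pi^{-1}[d]$. For $\alpha<\omega_1$, the set $z=\pi(\bar N_\alpha\cap\bar H)$ is a countable element of $M\cap H$. So $d\cap z\in M$, and its preimage is $d'\cap\bar N_\alpha$. By (\ref{NC:guess}), $d'\in\bar M[\bar G]$. Since $d'\sub\bar a\in\bar H$, claim (\ref{NC:closure}) gives $d'\in\bar H$. Then $e=\pi(d')$ satisfies $e\cap M=d\cap M$, which proves (\ref{NC:Mguessing}).

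Let $\gamma=s(M)$ and $X^*=\bigcup\{X^p\st p\in\pi[\bar G]\}$. By genericity, the ordinals $\beta_p$ for $p\in\pi[\bar G]$ are cofinal in $\gamma$.

\begin{NumberedClaim}
\label{NC:master}
$p^*=\langle\gamma,X^*\rangle$ is a condition, and it extends every member of $\pi[\bar G]$.
\end{NumberedClaim}

Since $\pi[\bar G]$ is directed, $X^*$ is thin and end-extends each $X^p$. Suppose $X^*$ reflects to $M'$. We must show that $M'$ is guessing. If $s(M')<\gamma$, then some $X^p$ reflects to $M'$, and we are done. So assume $s(M')=\gamma$. By (\ref{NC:Mguessing}), it suffices to show that $M'=M\cap H$.

The ordinals $s(\pi(\bar N_\alpha\cap\bar H))$, for $\alpha<\omega_1$, form a club $C\sub\gamma$, and $C\sub M$. If $x\in X^*$ and $s(x)\in C$, then $x\in M$, because $x$ is definable from $s(x)$ and a condition in $\pi[\bar G]$. By (\ref{NC:thin}), every countable subset of $M'$ is therefore included in a countable $x\in M$ with $x\sub M'$. In particular, $M'\sub M$.

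Let $Z=\pi^{-1}[M']$. Given $\alpha$, choose such an $x$ that includes $M'\cap\pi(\bar N_\alpha\cap\bar H)$. Then $Z\cap\bar N_\alpha=\pi^{-1}(x)\cap\bar N_\alpha\in\bar M$. By (\ref{NC:guess}), $Z\in\bar M[\bar G]$. Moreover, $Z$ is closed under $\bar J$, and $Z\cap\bar\lambda$ is unbounded in $\bar\lambda$. So (\ref{NC:Jonsson}), applied in $\bar M[\bar G]$, gives $Z=\bar H$. Thus $M'=M\cap H$, which proves (\ref{NC:master}).

Finally, let $G$ be $\P$-generic over $\V$ with $p^*\in G$. As $\pi[\bar G]\sub G$, the map $\pi$ extends in $\V[G]$ to an elementary embedding of $\bar M[\bar G]$ into $H_\chi^{\V[G]}$. Each $\bar N_\alpha$ is countable in $\bar M[\bar G]$, so $\pi(\bar N_\alpha)=\pi[\bar N_\alpha]$. It follows that $\seq{\pi(\bar N_\alpha)}{\alpha<\omega_1}$ is continuous, and so it is a chain through $\dot Y^G$. Since $p_0\in G$, this is a contradiction.
\end{proof}

\begin{cor}
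\label{cor:FA}
In the model of Theorem \ref{thm:main}, the spread out set $X$ reflects to no internally approachable set, and $\infSC$-\SRPFA fails. Thus, if \MM is consistent, then neither for $\Gamma=\SSP$ nor for $\Gamma=\infSC$ does $\Gamma$-\SRP imply $\Gamma$-\SRPFA.
\end{cor}

\begin{proof}
The first assertion follows from Observation \ref{obs:notguessing}. The set $X$ reflects to the union of any chain through it, so no such chain is approachable. By Lemma \ref{lem:approachable}(a), $\FA(\{\P_X\})$ fails, and $\P_X\in\infSC\sub\SSP$.
\end{proof}

\subsection{Destroying \SRP by closed forcing}

\begin{cor}
\label{cor:destroy}
Let $W$ be the model of Theorem \ref{thm:main}. In $W$, let $\Q$ be an atomless, countably closed forcing of size at most $\mu$ that adds no $\omega_1$-sequences of ordinals. Then $\Q$ adds a projective stationary subset of $[H_\lambda^W]^\omega$ that reflects to no set. In particular, $\Q$ forces that \SRP fails.
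\end{cor}

\noindent\emph{Note:} This applies to all atomless $\omega_2$-closed posets of size at most $\mu$, and so to $\Add(\omega_2,1)$, as $2^{\omega_1}=\omega_2$ in $W$.

\begin{proof}
We may assume $\Q\in H=H_\lambda^W$. Let $g$ be $\Q$-generic over $W$, and put
\[X^g=\{x\in X\st\Q\in x\text{ and }g\cap D\cap x\ne\emptyset\text{ for all dense }D\sub\Q\text{ with }D\in x\}.\]

To see that $X^g$ is projective stationary, note first that $\Q$ adds no subsets of $\omega_1$. Let $T\sub\omega_1$ be stationary, let $q\in\Q$, and let $\dot h$ name a function from $[H]^{<\omega}$ to $H$. Since $X$ is projective stationary, there is in $W$ a countable $N\prec H_\chi$ containing these objects, with $N\cap H\in X_T$. A lower bound of an $N$-generic sequence below $q$ forces that $N\cap H$ is in $(X^g)_T$ and is closed under $\dot h$.

Suppose $X^g$ reflects to $M$. Then $M$ and $d=g\cap M$ belong to $W$, and $X$ reflects to $M$ in $W$. So $M$ is a guessing elementary submodel of $H$, and $\Q\in M$.

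We claim that $d$ is $M$-approximated. Let $z\in M$ be countable, and choose $x\in X^g$ with $z\in x\sub M$. Consider the set of $q\in\Q$ such that for each $r\in z\cap\Q$, either $q\le r$ or $q$ is incompatible with $r$. This set is dense and belongs to $x$, so it contains some $q\in g\cap x$. Then $d\cap z=\{r\in z\cap\Q\st q\le r\}\in M$, as claimed.

Hence there is an $e\in M$ with $e\cap M=g\cap M$. By elementarity, $e$ is a set of pairwise compatible conditions. Since $\Q$ is atomless, $D=\Q\setminus e$ is dense, and $D\in M$. Choose $x\in X^g$ with $D\in x\sub M$. Then $g\cap D\cap x\ne\emptyset$, although $g\cap M\sub e$. This contradiction shows that $X^g$ reflects to no set.

If \SRP held in $W[g]$, then there would be a chain through a lifting of $X^g$, and $X^g$ would reflect to the intersection of its union with $H$.
\end{proof}

\subsection{When \NS is saturated: separating \SRPFA from \uDSR}

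In \cite{FLH} and \cite[Theorem 4.18]{FS}, the $\omega_1$-density of \NS serves to bound a family of ordinals below $\omega_2$, one for each stationary subset of $\omega_1$. The next lemma obtains the required bound from saturation. The use of a largest set $U$ with $X_U$ nonstationary comes from Feng \& Jech \cite{FJ}.

\begin{lem}
\label{lem:bound}
Suppose \NS is $\omega_2$-saturated and $F:S^{\omega_2}_\omega\to\omega_2$ is regressive. Let $X\sub[H_\theta]^\omega$ be a projective stationary set of elementary submodels of $H_\theta$. Then for some $\alpha<\omega_2$, the set
\[X^\alpha=\{x\in X\st F(\sup(x\cap\omega_2))<\alpha\}\]
is projective stationary.
\end{lem}

\begin{proof}
For $\alpha<\omega_2$, choose a maximal antichain of stationary sets $T$ for which $(X^\alpha)_T$ is nonstationary. It has size at most $\omega_1$. Let $U_\alpha$ be its diagonal union. By normality, $(X^\alpha)_{U_\alpha}$ is nonstationary. By maximality, every $T$ with $(X^\alpha)_T$ nonstationary is included in $U_\alpha$ modulo \NS.

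Since the sets $X^\alpha$ increase, the sets $U_\alpha$ decrease modulo \NS. By saturation, there is an $\alpha^*$ such that $U_\alpha=U_{\alpha^*}$ modulo \NS for all $\alpha\ge\alpha^*$.

Suppose $U=U_{\alpha^*}$ is stationary. Then so is $X_U$. Every $x\in X_U$ contains an ordinal below $\omega_2$ that exceeds $F(\sup(x\cap\omega_2))$. Pressing down, we find an $\alpha\ge\alpha^*$ such that $(X^\alpha)_U$ is stationary. But $U=U_\alpha$ modulo \NS, a contradiction. So $U$ is nonstationary, which means that $X^{\alpha^*}$ is projective stationary.
\end{proof}

\begin{thm}
\label{thm:uDSR}
Assume \MM. There is a forcing extension with the same $H_{\omega_2}$ in which \SRPFA holds, \NS is not $\omega_1$-dense, and \uDSR fails.
\end{thm}

\begin{proof}
We use a variant of the forcing of \cite[Theorem 3.10]{FLH}. Let $\A$ consist of the pairs $\langle\beta,f\rangle$ such that $\beta<\omega_2$, $f$ is a regressive function on $S^{\omega_2}_\omega\cap(\beta+1)$, and for every $\gamma\le\beta$ of cofinality $\omega_1$, there is a club in $\gamma$ on which $f$ is bounded below $\gamma$. The ordering is end-extension. Any condition can be lengthened arbitrarily by using the value $0$, and $\A$ is countably closed. Let $G$ be generic, and let $F$ be the union of the functions in $G$.

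In $\V[G]$, let $\mathbb T$ consist of the nonempty closed bounded sets $t\sub\omega_2$ in $\V$ such that $F$ vanishes on $t\cap S^{\omega_2}_\omega$, ordered by end-extension. The conditions $\langle\langle\beta,f\rangle,\check t\rangle$ with $\max t=\beta$ are dense in $\A*\dot{\mathbb T}$, and compatible conditions of this form are comparable. A strictly decreasing sequence of them, of limit length less than $\omega_2$, has a lower bound. To obtain it, take unions, put the supremum $\beta$ into $t$, and set $f(\beta)=0$ if $\cf(\beta)=\omega$. If $\cf(\beta)=\omega_1$, then $t\cap\beta$ is the required club.

Thus $\A*\dot{\mathbb T}$ has a dense $\omega_2$-directed closed subset. It therefore preserves $H_{\omega_2}$ and, by \cite[Theorem 4.3]{Larson}, it preserves \MM. So $\A$ preserves $H_{\omega_2}$, and \NS is $\omega_2$-saturated in $\V[G]$. Under \MM, the ideal \NS is not $\omega_1$-dense (see \cite[Theorem 6.4]{Larson} and \cite[\S4.3]{FS}), and this remains true in $\V[G]$.

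Each set $S_\alpha=F^{-1}[\{\alpha\}]$ is stationary. Indeed, given a name for a club, one builds a decreasing $\omega$-sequence of conditions whose heights converge to some $\delta>\alpha$ that is forced into the club, and then sets $f(\delta)=\alpha$. On the other hand, if $\cf(\rho)=\omega_1$, then $F$ is bounded below $\rho$ on a club in $\rho$. So the set of $\alpha$ such that $S_\alpha$ reflects at $\rho$ is bounded in $\rho$. Hence \uDSR fails.

It remains to verify \SRPFA. By Lemma \ref{lem:approachable}, we need an approachable chain through each projective stationary set. By Lemma \ref{lem:bound}, we may shrink the set to one of the form $X^\alpha$. So suppose, towards a contradiction, that there are $p_0\in\A$, $\alpha<\omega_2$ and $\dot X$ such that $p_0$ forces the following: $\dot X$ is a projective stationary set of elementary submodels of $H_\theta$, every $x\in\dot X$ satisfies $\dot F(\sup(x\cap\omega_2))<\alpha$, and there is no approachable chain through $\dot X$.

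Apply Fact \ref{fact:generic} to the poset $\A_{\le p_0}*\P_{\dot X}$, which is in \SSP, with $\alpha,p_0,\dot X\in\ran(\pi)$. We obtain an $\bar\A$-generic filter $\bar G$ and a generic chain $\seq{\bar x_\xi}{\xi<\omega_1}$. Let $\gamma=\omega_2^{\bar M}$ be the critical point of $\pi$. The members of $\bar G$ are fixed by $\pi$, and the union $\bar F$ of their functions has domain $S^{\omega_2}_\omega\cap\gamma$. The ordinals $\sup(\bar x_\xi\cap\gamma)$ form a club in $\gamma$ of order type $\omega_1$, and $\bar F$ is bounded on it by $\alpha<\gamma$. So $\langle\gamma,\bar F\rangle$ is a condition below all members of $\bar G$.

Let $G$ be a generic filter containing this condition, and extend $\pi$ to $\bar M[\bar G]$. As in the proof of Theorem \ref{thm:main}, $\seq{\pi(\bar x_\xi)}{\xi<\omega_1}$ is a chain through $\dot X^G$. By Fact \ref{fact:PX}(a), every initial segment of successor length of the generic chain is an element of some $\bar x_\zeta$. Applying $\pi$, we see that the chain through $\dot X^G$ is approachable. This contradicts the choice of $p_0$.
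\end{proof}

We can now verify the claim about the four principles made in the introduction.

\begin{cor}
If \MM is consistent, then \SRP does not imply \SRPFA, \SRPFA does not imply enhanced \SRPFA, and enhanced \SRPFA does not imply \MM.
\end{cor}

\begin{proof}
The first statement is Corollary \ref{cor:FA}. The second follows from Theorem \ref{thm:uDSR} and Observation \ref{obs:enhanced}. The third is due to Fuchs \& Sakai. By \cite[Theorem 4.11]{FS}, enhanced \SRPFA is consistent with a failure of diagonal reflection at $\omega_3$, whereas \MM implies diagonal reflection there; see \cite[\S1]{FLH}.
\end{proof}

\section{Towards stronger separations}

Two restrictions in Corollary \ref{cor:destroy} come from its proof. One is the bound on the size of the forcing: the poset has to be an element of the models to which $X$ reflects.

\begin{question}
Is \SRP consistent with the statement that every atomless $\omega_2$-closed forcing destroys it?
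\end{question}

The other is the use of guessing models. By Lemma \ref{lem:approachable} and Observation \ref{obs:notguessing}, under \SRPFA every projective stationary subset of $[H_\lambda]^\omega$, for regular $\lambda>\omega_2$, reflects to a non-guessing model. Under \CH, the same holds for spread out sets already if $\infSC$-\SRP is assumed, by Theorem \ref{thm:CH}. So our argument does not apply to either principle.

\begin{question}
Are \SRPFA and $\infSC\text{-}\SRP+\CH$ preserved by $\omega_2$-directed closed forcing?
\end{question}

Finally, all the models constructed here satisfy $2^\omega=2^{\omega_1}=\omega_2$. They say nothing about whether the subcomplete fragment of \SRP is compatible with a larger value of $2^\omega$ or $2^{\omega_1}$, and we leave this open.

\end{document}
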